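\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathcal K}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\LX}{\mathfrak L(\vec X)}

\begin{document}

\title[A Calder\'on--Mityagin theorem for all Lebesgue couples]
{A Calder\'on--Mityagin theorem for the couples
$(L^p(w_0),L^q(w_1))$, $0<p\le q\le\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B70; Secondary 46A16, 46E30, 46E35, 30H20}
\keywords{Interpolation space, orbit, quasi-Banach space, weighted Lebesgue space,
Calder\'on--Mityagin property, Besov space, Bergman space}

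\begin{abstract}
We describe all interpolation spaces and all orbits for an arbitrary couple
$(L^p(w_0),L^q(w_1))$ on a standard measure space when $0<p<1$ and
$p\le q\le\infty$. Together with Sparr's theorem of 1978, this solves the
Calder\'on--Mityagin problem for weighted Lebesgue couples with all positive
exponents. The answer is given by an explicit family of modulars in two variables.
In general it cannot be expressed by the $\K$-functional, even after the Banach
envelopes are adjoined to the couple. We deduce descriptions of all interpolation
spaces for quasi-Banach couples of Lions--Peetre spaces, of Besov spaces
$B^s_{p,p}$ and of Bergman spaces. We also show that the Jones--Xu theorem on
Hardy couples fails for every $p<1$.
\end{abstract}

\maketitle

\section{Introduction}

To find all interpolation spaces of a couple $(X_0,X_1)$, one has to decide when
an element $g$ is the image of an element $f$ under an operator bounded on both
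spaces. For $(L^1,L^\infty)$, Calder\'on \cite{Cal} and Mityagin \cite{Mit}
showed that this happens exactly when the $\K$-functional of $g$ is dominated by
a multiple of that of $f$. Couples with this property now bear their names. After
the work of Lorentz and Shimogaki \cite{LS}, Sedaev and Semenov \cite{SS} and
others, Sparr \cite{Sp} proved that every couple of weighted Lebesgue spaces
$(L^p(w_0),L^q(w_1))$ with $p,q\ge1$ is a Calder\'on--Mityagin couple; see also
\cite{AC}. Many other couples can be reduced to these. For instance, Cwikel
\cite{Cw} showed in this way that two Lions--Peetre spaces of a Banach couple,
with second indices at least $1$, form a Calder\'on--Mityagin couple.

For $p<1$ the picture has remained incomplete. Sparr needed additional hypotheses
in this range, and Cwikel \cite{Cw} treated $(\ell^p,\ell^\infty)$. Questions from
noncommutative analysis led Cadilhac \cite{Cad} and Cadilhac, Sukochev and Zanin
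\cite{CSZ} to settle the case of Lebesgue measure, where the classical answer
survives. Astashkin, Cwikel and Nilsson \cite{ACN} settled the case of counting
measure without weights. They found that the classical answer survives there only
for $q\ge1$, and that for $q<1$ the orbits are governed by the $\K$-functional of
a different couple, $(\ell^p,\ell^1)$. The $\K$-monotone spaces of quasi-Banach
lattice couples were then studied in \cite{AN}.

These results do not cover atoms of different sizes. To our knowledge, no
description was available even for $(\ell^p,\ell^p(2^{-n}))$. Yet this is the case
that arises in analysis, since wavelet and atomic decompositions produce atoms at
every scale.

The aim of this paper is to solve the problem for all weights and all standard
measure spaces. For sequence spaces with $0<p<1$ and $p\le q<\infty$ the answer is
as follows. There is an operator bounded on $\ell^p(w_0)$ and $\ell^q(w_1)$ that
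maps $f$ to $g$ if and only if, for some constant $C$,
\begin{equation}\label{intro1}
\sum_n\Phi\big(w_0(n)|g_n|,\,w_1(n)|g_n|\big)\le
C\sum_n\Phi\big(w_0(n)|f_n|,\,w_1(n)|f_n|\big)
\end{equation}
for every nonnegative function $\Phi$ satisfying
\begin{equation}\label{intro2}
\Phi(sx,ty)\le\max\big(s^p,\,s,\,t^q,\,t^{\max(q,1)}\big)\,\Phi(x,y),
\qquad s,t,x,y>0.
\end{equation}
In logarithmic coordinates, \eqref{intro2} says that the gradient of $\log\Phi$
lies in the polygon
\begin{equation}\label{polygon}
\Pi=\operatorname{conv}\{(p,0),\,(1,0),\,(0,q),\,(0,\max(q,1))\}.
\end{equation}
Its vertices correspond to the two spaces and their Banach envelopes. In the
Banach range the analogous polygon is a segment, and this is why one parameter,
the $t$ of the $\K$-functional, is enough there. The fact that operators on
$\ell^p$ extend to the envelope $\ell^1$ is classical, and it is the obstruction
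exploited in \cite{ACN}. Our theorem identifies all the obstructions.

The paper is organized as follows. Section~2 introduces the modulars, and
Section~3 contains the two tools of the proof. The first is an allocation lemma.
It uses an infinite version of the extreme point argument by which Lenstra, Shmoys
and Tardos \cite{LST} round fractional schedules. The ball of operators on
$\ell^p$ is not convex, so separation arguments do not apply to it directly. We
apply them to a convex relaxation and then round the solution. The second tool is
a modular estimate that holds uniformly in $\Phi$, with no positivity assumption
on the operator.

The main result, Theorem~\ref{main}, is proved in Section~4. It yields the
description of all interpolation spaces in Corollary~\ref{spaces}. For $q<\infty$
it also shows that every orbit is produced by two elementary kinds of operators.

Sections~5 and~6 show that a new form of answer is needed. By Theorem~\ref{CM},
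for $p<1$ and $p<q$ the positive cases of \cite{CSZ} and \cite{ACN} are
essentially the only infinite-dimensional Calder\'on--Mityagin couples of Lebesgue
spaces. By Theorem~\ref{nofinite}, the joint $\K$-functional of finitely many
spaces taken from $\Pi$ does not describe the orbits either.

In Section~7 we transfer the main theorem to Lions--Peetre, Besov and Bergman
spaces. Section~8 concerns Hardy spaces. Jones \cite{Jo} and Xu \cite{Xu} proved
that $(H^p,H^q)$ is a Calder\'on--Mityagin couple for $p,q\ge1$, and we show that
this fails for every $p<1$ and $q>p$. We do not obtain a description of the orbits
of these Hardy couples, and we do not treat the endpoint $p=0$.

\section{Preliminaries}

\subsection{Orbits and the Calder\'on--Mityagin property}

Scalars may be real or complex. For a quasi-Banach couple $\vec X=(X_0,X_1)$, let
$\LX$ be the space of linear operators on $X_0+X_1$ that are bounded on $X_0$ and
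on $X_1$. We write $\|T\|$ for the larger of the two operator quasi-norms. For
$f,g\in X_0+X_1$ with $f\neq0$, put
\[
\|g\|_{\Orb(f)}=\inf\{\|T\|:\ T\in\LX,\ Tf=g\},
\]
where $\inf\emptyset=\infty$. The \emph{orbit} $\Orb(f)$ consists of those $g$ for
which this quantity is finite.

An intermediate quasi-Banach space $E$ belongs to $Int(\vec X)$ if every $T\in\LX$
maps $E$ into itself. By the closed graph theorem we then have
$\|T\|_{E\to E}\le C\|T\|$; see \cite[Section~2.1]{ACN}. As usual,
\[
\K(t,f)=\inf\{\|f_0\|_{X_0}+t\|f_1\|_{X_1}:\ f=f_0+f_1\}.
\]
We call $\vec X$ a \emph{Calder\'on--Mityagin couple} if
$\K(\cdot,g)\le\K(\cdot,f)$ implies $g\in\Orb(f)$. We call it a \emph{uniform}
Calder\'on--Mityagin couple if this inequality implies $\|g\|_{\Orb(f)}\le C$ with
a fixed $C$. The notation $A\lesssim B$ means $A\le CB$, with $C$ independent of
the variable parameters.

\subsection{Weighted Lebesgue spaces}

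Throughout, $(\Omega,\mu)$ is a standard $\sigma$-finite measure space. Thus, up
to isomorphism, it consists of an interval with Lebesgue measure and at most
countably many point masses; either part may be absent. We put
$m(\omega)=\mu(\{\omega\})$. We fix
\[
0<p<1,\qquad p\le q\le\infty,\qquad \bar q=\max(q,1),
\]
and measurable weights $w_0,w_1:\Omega\to(0,\infty)$. Then $X_0=L^p(w_0)$ and
$X_1=L^q(w_1)$ have the quasi-norms
\[
\|h\|_0=\|w_0h\|_{L^p(\mu)},\qquad \|h\|_1=\|w_1h\|_{L^q(\mu)}.
\]

When $q=\infty$ we need the following seminorm on $X_0+X_1$:
\begin{equation}\label{d}
d(h)=\inf_{h_0\in X_0}\|h-h_0\|_1
=\inf\{\lambda>0:\ h\chi_{\{w_1|h|>\lambda\}}\in X_0\}.
\end{equation}
To see the equality, note that if $\lambda>\|h-h_0\|_1$, then $|h|$ is bounded by
a multiple of $|h_0|$ on $\{w_1|h|>\lambda\}$. When $q<\infty$ we put $d(h)=0$.

\subsection{Admissible functions and their modulars}

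For $s,t>0$ let
\[
\kappa(s,t)=\max(s^p,s,t^q,t^{\bar q}),\qquad \kappa_0(s,t)=\max(s^p,t^q).
\]
Here $t^\infty$ means $0$ for $t\le1$ and $\infty$ for $t>1$. Both functions are
submultiplicative on $(0,\infty)^2$, and $\kappa_0\le\kappa$.

\begin{definition}
A function $\Phi:(0,\infty)^2\to[0,\infty)$ is \emph{admissible} if
\[
\Phi(sx,ty)\le\kappa(s,t)\,\Phi(x,y)\quad\text{whenever }\kappa(s,t)<\infty .
\]
We extend it by $\Phi(0,0)=0$.
\end{definition}

An admissible function is nondecreasing in each variable and continuous in the
first, so it is Borel. Positive multiples, finite maxima and finite minima of
admissible functions are admissible. The functions $x^p$ and $x$ are admissible.
If $q<\infty$, so is $x^\alpha y^\beta$ for every $(\alpha,\beta)\in\Pi$.

Since $\kappa(\delta^{1/p},\delta^{1/q})=\delta$ for $\delta\le1$, the quantity
\[
\Phi_m(x,y)=m^{-1}\Phi(m^{1/p}x,m^{1/q}y),\qquad m>0,
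\]
is nondecreasing in $m$. Let $\Phi_0$ be its limit as $m\to0$. Then
\begin{equation}\label{hom}
\Phi_0(\lambda^{1/p}x,\lambda^{1/q}y)=\lambda\,\Phi_0(x,y),\qquad\lambda>0.
\end{equation}
For $h\in X_0+X_1$ we define the modular
\begin{equation}\label{modular}
N_\Phi(h)=\int_\Omega\Phi_{m(\omega)}\big(w_0(\omega)|h(\omega)|,\,
w_1(\omega)|h(\omega)|\big)\,d\mu(\omega).
\end{equation}
There is one exception, which can occur only for $q=\infty$: if $\Phi(x,y)>0$ for
some $x$ and some $y<d(h)$, we put $N_\Phi(h)=\infty$. In all cases $N_\Phi(h)$ is
monotone in $|h|$ and in the weights. For counting measure, \eqref{modular} is the
sum appearing in \eqref{intro1}.

A \emph{cell} of $h$ is a set $A$ on which $w_0|h|$ and $w_1|h|$ are positive
constants, and which is either an atom or a nonatomic set of finite positive
measure. If $x=\|h\chi_A\|_0$ and $y=\|h\chi_A\|_1$, then by \eqref{hom}
\begin{equation}\label{cell}
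N_\Phi(h\chi_A)=
\begin{cases}
\Phi(x,y),&A\text{ an atom},\\
\lim\limits_{n\to\infty}n\,\Phi(n^{-1/p}x,n^{-1/q}y),&A\text{ nonatomic}.
\end{cases}
\end{equation}

\section{Auxiliary results}

\subsection{An allocation lemma}

We use the conventions $1/\infty=0$ and $\infty\cdot0=0$.

\begin{lemma}\label{alloc}
Let $I,J$ be at most countable sets, and let $c_{ij}\in(0,\infty]$ for $i\in I$,
$j\in J$. Suppose that $\sum_j1/c_{ij}<\infty$ for every $i$, and that
\begin{equation}\label{dual}
\sum_{i\in F}\eta_i\le\sum_{j\in J}\max_{i\in F}\frac{\eta_i}{c_{ij}}
\end{equation}
for all finite $F\subset I$ and all $\eta_i\ge0$. Then there are numbers
$0\le\theta_{ij}\le1/c_{ij}$ with the following two properties.
\begin{enumerate}
\item[(a)] $\sum_j\theta_{ij}=1$ for every $i$, and $\sum_ic_{ij}\theta_{ij}\le1$
for every $j$.
\item[(b)] The set $\{(i,j):\theta_{ij}>0\}$ is a disjoint union
$\mathcal R\cup\mathcal C$, where each $i$ occurs in at most one pair of
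$\mathcal R$ and each $j$ occurs in at most one pair of $\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the set of matrices $\theta$ with $0\le\theta_{ij}\le1/c_{ij}$ and
$\sum_ic_{ij}\theta_{ij}\le1$ for every $j$. It is convex, and it is compact in
the product topology. The row sums $r_i(\theta)=\sum_j\theta_{ij}$ are continuous
on $P$, because $\sum_j1/c_{ij}<\infty$.

Fix a finite set $F\subset I$. For $\eta_i\ge0$, the maximum of
$\sum_{i\in F}\eta_ir_i$ over $P$ is the right side of \eqref{dual}. Hence the
vector $(1,\dots,1)$ cannot be separated from the closed convex set
$\{(r_i(\theta))_{i\in F}:\theta\in P\}-[0,\infty)^F$, and so belongs to it. After
scaling down the rows, we obtain $\theta\in P$ with $r_i(\theta)=1$ for $i\in F$.
By compactness, the set $P_1=\{\theta\in P: r_i(\theta)=1\text{ for all }i\}$ is
nonempty. Let $\theta$ be an extreme point of $P_1$. It satisfies (a).

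Consider the bipartite graph on $I\sqcup J$ whose edges are the pairs with
$\theta_{ij}>0$. We claim that any $n$ edges have at least $n$ endpoints in all.
Otherwise the system
\[
\sum_j\delta_{ij}=0\quad(i\in I),\qquad\sum_ic_{ij}\delta_{ij}=0\quad(j\in J),
\]
for a matrix $\delta$ supported on these edges, has fewer nontrivial equations
than unknowns. A small nonzero solution gives $\theta\pm\delta\in P_1$, which is
impossible.

By the marriage theorem for arbitrary families of finite sets \cite{Ha}, we can
assign to each edge one of its endpoints so that different edges receive different
vertices. Let $\mathcal R$ and $\mathcal C$ consist of the edges that receive a
vertex of $I$ and of $J$, respectively.
\end{proof}

\subsection{A modular estimate for finite disjoint sums}

\begin{lemma}\label{finite}
Let $T\in\LX$ satisfy $\|T\|\le\varepsilon:=4^{-1/p}$. Let
$f_1,\dots,f_n\in X_0\cap X_1$ be nonzero and disjointly supported, and put
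$x_j=\|f_j\|_0$, $y_j=\|f_j\|_1$. Then, for every admissible $\Phi$,
\[
N_\Phi\Big(T\sum_{j=1}^nf_j\Big)\le\sum_{j=1}^n\Phi(x_j,y_j).
\]
\end{lemma}

\begin{proof}
Put $g=\sum_jTf_j$, $\phi_j=\Phi(x_j,y_j)$ and $M=\sum_j\phi_j$. We work on the
set $\{g\ne0\}$, where we define
\[
\psi=\Phi_m(w_0|g|,w_1|g|),\quad \tau_j=\frac{Tf_j}{g},\quad
a_j=\frac{w_0|g|}{x_j},\quad b_j=\frac{w_1|g|}{y_j}.
\]
Thus $\sum_j\tau_j=1$. Since $g\in X_0$, we have $N_\Phi(g)=\int\psi\,d\mu$. Let
\[
P_j=\max(a_j^p,\,m^{1/p-1}a_j),\qquad
Q_j=\begin{cases}\max(b_j^q,\,m^{1/q-1}b_j),&q<1,\\ b_j^q,&q\ge1.\end{cases}
\]
By admissibility,
\begin{equation}\label{point}
\psi\le\phi_j\max(P_j,Q_j)\qquad\text{wherever }Q_j<\infty.
\end{equation}
This is immediate at atoms. It follows at the other points by letting $m\to0$.

We have
$\int(|\tau_j|a_j)^p\,d\mu\le\|Tf_j\|_0^p/x_j^p\le1/4$.
In particular $m^{1/p}|\tau_j|a_j\le1$ everywhere, and so
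\[
m^{1/p-1}|\tau_j|a_j=(|\tau_j|a_j)^p\,(m^{1/p}|\tau_j|a_j)^{1-p}\le(|\tau_j|a_j)^p.
\]
Since also $\min(1,|\tau_j|)\le|\tau_j|^p$, we get
\begin{equation}\label{column}
\int\min(1,|\tau_j|)\,P_j\,d\mu\le\frac14 .
\end{equation}

If $q\le1$, the same argument gives \eqref{column} with $Q_j$ in place of $P_j$.
As $\sum_j\min(1,|\tau_j|)\ge1$, inequality \eqref{point} then yields
\[
\int\psi\,d\mu\le\sum_j\phi_j\int\min(1,|\tau_j|)(P_j+Q_j)\,d\mu\le M.
\]

Now let $q>1$. Put $E_j=\{\psi\le\phi_jP_j\}$ and
\[
G=\Big\{\sum_j\chi_{E_j}|\tau_j|<\frac12\Big\}.
\]
Outside $G$ we have $\sum_j\chi_{E_j}\min(1,|\tau_j|)\ge1/2$, and therefore
$\psi\le2\sum_j\phi_j\min(1,|\tau_j|)P_j$. By \eqref{column}, the integral of
$\psi$ outside $G$ is at most $M/2$. It remains to prove the same bound on $G$.

Suppose that $q<\infty$. Put $\Psi=\psi/(w_1|g|)^q$ and $\Psi_j=\phi_j/y_j^q$. By
\eqref{point}, $\{\Psi>\Psi_j\}\subset E_j$. Hence, for $\lambda>0$, on
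$G\cap\{\Psi>\lambda\}$ we have $\sum_{\Psi_j\le\lambda}|\tau_j|<1/2$, and
consequently $|g|\le2\,|T\sum_{\Psi_j>\lambda}f_j|$. Thus
\[
\int_{G\cap\{\Psi>\lambda\}}(w_1|g|)^q\,d\mu
\le(2\varepsilon)^q\sum_{\Psi_j>\lambda}y_j^q .
\]
Integration over $\lambda\in(0,\infty)$ gives
$\int_G\psi\,d\mu\le(2\varepsilon)^qM\le M/2$.

Finally, suppose that $q=\infty$. For almost every $\omega$, the inequality
$w_1(\omega)|\sum_{j\in S}Tf_j(\omega)|\le\varepsilon\max_{j\in S}y_j$ holds for
all nonempty $S\subset\{1,\dots,n\}$. Taking $S=\{j:b_j(\omega)>1\}$, we get
$|\sum_{j\in S}\tau_j(\omega)|\le\varepsilon<1/2$. For $j\notin S$ we have
$\omega\in E_j$ by \eqref{point}. Hence $G$ is a null set.
\end{proof}

\section{A description of orbits and interpolation spaces}

For $f,g\in X_0+X_1$ with $f\ne0$, put
\[
[g]_f=\inf\{\lambda>0:\ N_\Phi(g/\lambda)\le N_\Phi(f)
\text{ for every admissible }\Phi\}.
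\]
A \emph{weighted composition operator} has the form $Uh=u\cdot(h\circ\sigma)$. By a
\emph{merging operator} we mean one of the form
\[
Vh=\sum_i\Big(\sum_{\omega\in J_i}v(\omega)h(\omega)\Big)\chi_{\{\omega_i\}},
\]
where the $\omega_i$ are distinct atoms and the $J_i$ are disjoint sets of atoms.
On a sequence space, $U$ has at most one nonzero entry in each row, and $V$ has at
most one in each column.

\begin{theorem}\label{main}
Let $0<p<1$, $p\le q\le\infty$, and let $\vec X=(L^p(w_0),L^q(w_1))$ be defined on
a standard measure space. There is a constant $C_p$, depending only on $p$, such
that
\[
C_p^{-1}[g]_f\le\|g\|_{\Orb(f)}\le C_p[g]_f
\]
for all $f,g\in X_0+X_1$ with $f\ne0$. If $q<\infty$, then every $g\in\Orb(f)$
equals $Uf+Vf$ for a weighted composition operator $U\in\LX$ and a merging
operator $V\in\LX$.
\end{theorem}

For $q<\infty$ and $\lambda\ge1$ we have
\begin{equation}\label{scale}
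\lambda^{-\bar q}N_\Phi(g)\le N_\Phi(g/\lambda)\le\lambda^{-p}N_\Phi(g).
\end{equation}
So the constant may be moved outside the modular, as in \eqref{intro1}. Before
proving the theorem we derive its main consequence.

\begin{corollary}\label{spaces}
For an intermediate quasi-Banach space $E$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $E\in Int(\vec X)$.
\item[(ii)] There is a constant $C$ with the following property: if $f\in E$,
$g\in X_0+X_1$ and $N_\Phi(g)\le N_\Phi(f)$ for every admissible $\Phi$, then
$g\in E$ and $\|g\|_E\le C\|f\|_E$.
\end{enumerate}
For $q<\infty$ they are also equivalent to the following condition.
\begin{enumerate}
\item[(iii)] $E$ is invariant under the weighted composition operators and the
merging operators that belong to $\LX$.
\end{enumerate}
\end{corollary}

\begin{proof}
If (i) holds, then $\|g\|_E\le C\|g\|_{\Orb(f)}\|f\|_E$, and the theorem gives
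(ii). If $\|T\|\le1$, the theorem gives $N_\Phi(Tf/(2C_p))\le N_\Phi(f)$ for all
$\Phi$. Hence (ii) implies (i). The equivalence of (i) and (iii) follows from the
last assertion of the theorem.
\end{proof}

We first prove the theorem for \emph{step functions}, that is, nonnegative
elements of $X_0+X_1$ whose supports are countable disjoint unions of cells.

\begin{proposition}\label{nec}
If $f$ is a step function and $\|T\|\le4^{-1/p}$, then
$N_\Phi(Tf/4)\le N_\Phi(f)$ for every admissible $\Phi$.
\end{proposition}

\begin{proof}
Let $h$ be the restriction of $f$ to finitely many cells. Divide each nonatomic
cell into $n$ parts of equal measure, apply Lemma~\ref{finite} to the resulting
pieces, and let $n\to\infty$. By \eqref{cell},
$N_\Phi(Th)\le N_\Phi(h)\le N_\Phi(f)$.

Next, let $f'$ be a limit in $X_0+X_1$ of such restrictions $h_k$. Along a
subsequence, $Th_k\to Tf'$ almost everywhere. So at almost every point,
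$|Th_k|\ge|Tf'|/2$ for large $k$. Monotonicity and Fatou's lemma give
\begin{equation}\label{fatou}
\int\Phi_m\big(w_0|Tf'|/2,\,w_1|Tf'|/2\big)\,d\mu\le N_\Phi(f).
\end{equation}
If $q<\infty$, we can take $f'=f$, and the proof is finished.

Let $q=\infty$ and $d=d(f)$. We may assume that $N_\Phi(f)<\infty$, so that
$\Phi(x,y)=0$ for $y<d$. For $\lambda>d$, the function
$f'=f\chi_{\{w_1f>\lambda\}}$ lies in $X_0$, and so \eqref{fatou} applies to it.
Moreover $\|Tf-Tf'\|_1\le\lambda/4$. It follows that $d(Tf)\le d$, so
$N_\Phi(Tf/4)$ is given by the integral \eqref{modular}.

On $\{w_1|Tf|>\lambda\}$ we have $|Tf'|\ge|Tf|/2$. By \eqref{fatou}, this set
contributes at most $N_\Phi(f)$ to $N_\Phi(Tf/4)$. Letting $\lambda\downarrow d$,
we get the same bound for $\{w_1|Tf|>d\}$. The integrand vanishes on the remaining
set.
\end{proof}

\begin{proposition}\label{suff}
Let $f\neq0$ and $g$ be step functions with $N_\Phi(g)\le N_\Phi(f)$ for every
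admissible $\Phi$. Then $g=Tf$ for an operator with $\|T\|\le4^{1/p}$. If
$q<\infty$, one can take $T=U+V$ as in Theorem~\ref{main}.
\end{proposition}

\begin{proof}
Put $d=d(f)$. Let $A_j$, $j\in J$, be the cells of $f$. Let $B_i$, $i\in I$, be
the cells of $g$ on which $w_1g>d$; for $q<\infty$ these are all its cells. Write
\begin{gather*}
x_j=\|f\chi_{A_j}\|_0,\quad y_j=\|f\chi_{A_j}\|_1,\quad
x_i'=\|g\chi_{B_i}\|_0,\quad y_i'=\|g\chi_{B_i}\|_1,\\
s_{ij}=x_i'/x_j,\qquad t_{ij}=y_i'/y_j,
\end{gather*}
and define
\[
c_{ij}=\begin{cases}
\kappa_0(s_{ij},t_{ij}),&B_i\text{ nonatomic},\\
\kappa(s_{ij},t_{ij}),&B_i\text{ and }A_j\text{ atoms},\\
\infty,&B_i\text{ an atom and }A_j\text{ nonatomic}.
\end{cases}
\]

\emph{Step 1. The hypotheses of Lemma~\ref{alloc}.} Put
\begin{equation}\label{cones}
\Phi^i(x,y)=\begin{cases}
1/\kappa_0(x_i'/x,\,y_i'/y),&B_i\text{ nonatomic},\\
1/\kappa(x_i'/x,\,y_i'/y),&B_i\text{ an atom}.
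\end{cases}
\end{equation}
These functions are admissible by submultiplicativity. Formula \eqref{cell} gives
\[
N_{\Phi^i}(g\chi_{B_i})=1,\qquad N_{\Phi^i}(f\chi_{A_j})=1/c_{ij}.
\]
Indeed, if $B_i$ is nonatomic, then $n\Phi^i(n^{-1/p}x,n^{-1/q}y)$ does not depend
on $n$. If $B_i$ is an atom, this quantity is at most $n^{1-1/p}x/x_i'$, which
tends to $0$.

For $q<\infty$ we have
\[
\sum_j\frac1{c_{ij}}\le\int\min\big((w_0f/x_i')^p,\,(w_1f/y_i')^q\big)\,d\mu<\infty,
\]
since $f\in X_0+X_1$. For $q=\infty$ the sum is at most
$(x_i')^{-p}\|f\chi_{\{w_1f\ge y_i'\}}\|_0^p$, which is finite because $y_i'>d$.

Now take $\Phi=\max_{i\in F}\eta_i\Phi^i$, where $F$ is finite and $\eta_i\ge0$.
This function vanishes for $y<d$, so $N_\Phi(f)=\sum_jN_\Phi(f\chi_{A_j})$. Both
expressions in \eqref{cell} commute with finite maxima. Therefore
\[
\sum_{i\in F}\eta_i\le N_\Phi(g)\le N_\Phi(f)=\sum_j\max_{i\in F}\frac{\eta_i}{c_{ij}}.
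\]
Let $\theta$, $\mathcal R$, $\mathcal C$ be given by Lemma~\ref{alloc}. We shall
use only pairs with $\theta_{ij}>0$. For these pairs $c_{ij}<\infty$. In
particular, $t_{ij}\le1$ if $q=\infty$.

\emph{Step 2. The operator $U$.} If $B_i$ is nonatomic, partition it into sets
$B_{ij}$ with $\mu(B_{ij})=\theta_{ij}\mu(B_i)$. If $B_i$ is an atom and there is a
pair $(i,j)\in\mathcal R$ with $\theta_{ij}\ge1/2$, put $B_{ij}=B_i$ for this
single $j$. In both cases $\mu(B_{ij})\le2\theta_{ij}\mu(B_i)$.

We define a map $\sigma$ on the union $B$ of the sets $B_{ij}$. If $A_j$ is an
atom, $\sigma$ sends $B_{ij}$ to this atom. If $A_j$ is nonatomic, then so are the
sets $B_{ij}$. By Lemma~\ref{alloc}(a), we can then choose disjoint sets
$A_{ij}\subset A_j$ with $\mu(A_{ij})=c_{ij}\theta_{ij}\mu(A_j)$. We let
$\sigma:B_{ij}\to A_{ij}$ be an isomorphism of the normalized measures, which
exists because $\Omega$ is standard.

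Set $Uh=g\cdot\big((h/f)\circ\sigma\big)$ on $B$ and $Uh=0$ elsewhere. Then
$Uf=g\chi_B$. If $A_j$ is an atom, then
\[
\sum_i\|\chi_{B_{ij}}Uh\|_0^p\le\sum_i2\theta_{ij}s_{ij}^p\,\|h\chi_{A_j}\|_0^p
\le2\|h\chi_{A_j}\|_0^p,
\]
because $s_{ij}^p\le c_{ij}$. If $A_j$ is nonatomic, then
\[
\|\chi_{B_{ij}}Uh\|_0^p=\frac{s_{ij}^p}{c_{ij}}\,\|h\chi_{A_{ij}}\|_0^p
\le\|h\chi_{A_{ij}}\|_0^p .
\]
Hence $\|Uh\|_0^p\le2\|h\|_0^p$. In the same way, $t_{ij}^q\le c_{ij}$ gives
$\|Uh\|_1^q\le2\|h\|_1^q$ for $q<\infty$. For $q=\infty$, the bound $t_{ij}\le1$
gives $\|Uh\|_1\le\|h\|_1$.

\emph{Step 3. The operator $V$.} Each remaining $B_i$ is an atom. For such $i$,
put $J_i=\{j:(i,j)\in\mathcal C\}$. By Lemma~\ref{alloc}(b), the sets $J_i$ are
disjoint and $\sum_{j\in J_i}\theta_{ij}\ge1/2$. Each $A_j$ with $j\in J_i$ is an
atom, since $c_{ij}<\infty$. Normalizing, we get numbers
$0\le\lambda_{ij}\le2\theta_{ij}$ with $\sum_{j\in J_i}\lambda_{ij}=1$. In
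particular, $\lambda_{ij}c_{ij}\le2$. On these atoms $B_i$ define
\[
(Vh)(B_i)=g(B_i)\sum_{j\in J_i}\lambda_{ij}\frac{h(A_j)}{f(A_j)},
\]
and let $Vh=0$ elsewhere. The estimates below also show that the series converges
absolutely for $h\in X_0+X_1$. Since $s_{ij}\le c_{ij}$,
\[
\|\chi_{B_i}Vh\|_0^p\le\Big(\sum_{j\in J_i}\lambda_{ij}s_{ij}\|h\chi_{A_j}\|_0\Big)^p
\le2\sum_{j\in J_i}\|h\chi_{A_j}\|_0^p .
\]
For $q\le1$ the same argument works in $X_1$, because then $t_{ij}\le c_{ij}$. For
$1<q<\infty$, Jensen's inequality gives
\[
\|\chi_{B_i}Vh\|_1^q\le\sum_{j\in J_i}\lambda_{ij}t_{ij}^q\|h\chi_{A_j}\|_1^q
\le2\sum_{j\in J_i}\|h\chi_{A_j}\|_1^q .
\]
For $q=\infty$ we use $t_{ij}\le1$. As the sets $J_i$ are disjoint, $V$ satisfies
the same bounds as $U$. The functions $Uh$ and $Vh$ have disjoint supports, so
\[
\|U+V\|\le4^{1/p},\qquad (U+V)f=g\chi_{\{w_1g>d\}}.
\]
This finishes the proof if $d=0$.

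\emph{Step 4. The case $q=\infty$, $d>0$.} By the Hahn--Banach theorem there is a
linear functional $\Lambda$ on $X_0+X_1$ with $|\Lambda h|\le d(h)$ for all $h$,
and $\Lambda f=d$. The operator $Wh=d^{-1}(\Lambda h)\,g\chi_{\{w_1g\le d\}}$
vanishes on $X_0$ and is a contraction on $X_1$. Its values are supported outside
the sets $B_i$. Thus $T=U+V+W$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Replace $w_0,w_1,f,g$ by the functions obtained from $w_0,w_1,|f|,|g|$ by rounding
each nonzero value up to an integer power of $2$. By the monotonicity of $N_\Phi$,
this changes $[g]_f$ by at most an absolute factor. The same holds for
$\|g\|_{\Orb(f)}$, since multiplications by bounded functions belong to $\LX$.
Composition with such multiplications preserves the forms of $U$ and $V$. The new
$f$ and $g$ are step functions, and so the theorem follows from
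Propositions~\ref{nec} and~\ref{suff}.
\end{proof}

\begin{remark}
The proof uses only finite maxima of multiples of the functions \eqref{cones}, so
it is enough to test these.
\end{remark}

\begin{remark}
Let $q<\infty$. On a nonatomic space only $\Phi_0$ matters, and \eqref{hom}
reduces it to a function of one variable. The functions $\min(x^p,ty^q)$ that
arise are those used by Sparr \cite{Sp}. For $(\ell^p,\ell^q)$ only
$\varphi(x)=\Phi(x,x)$ matters, and the condition on it is
$\varphi(sx)\le\max(s^p,s^{\bar q})\varphi(x)$. This explains why $q$ has to be
replaced by $\max(q,1)$ in \cite{ACN}, but not in \cite{CSZ}.
\end{remark}

\section{The measures for which $(L^p,L^q)$ has the Calder\'on--Mityagin property}

If $p<q$, a change of density turns any weighted couple into an unweighted one. So
the next result covers all weights.

\begin{theorem}\label{CM}
Let $0<p<1$ and $p<q\le\infty$. The following conditions are equivalent.
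\begin{enumerate}
\item[(i)] $(L^p(\mu),L^q(\mu))$ is a Calder\'on--Mityagin couple.
\item[(ii)] It is a uniform Calder\'on--Mityagin couple.
\item[(iii)] Either $\mu$ is nonatomic, or $\Omega$ consists of finitely many
atoms, or $q\ge1$ and $\Omega$ consists of atoms whose measures are bounded away
from $0$ and $\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use two known results. The couple $(L^p,L^q)$ on $(0,\infty)$, and hence on any
interval, is a uniform Calder\'on--Mityagin couple; see \cite{CSZ} and
\cite[Remark~4.7]{ACN}. The couple $(\ell^p,\ell^q)$ is a uniform
Calder\'on--Mityagin couple if $q\ge1$, and is not a Calder\'on--Mityagin couple if
$q<1$ \cite[Sections~4 and~5]{ACN}. The finite-dimensional case is trivial. So
(iii) implies (ii), and it remains to disprove (i) in two cases.

Suppose first that $\Omega$ contains an atom $B$ and a nonatomic set $A$ of finite
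positive measure. Then
$\K(t,\chi_B)\lesssim\min(1,t)\lesssim\K(t,\chi_A)$. For $\Phi(x,y)=x$ we have
$N_\Phi(\chi_A)=0<N_\Phi(\chi_B/\lambda)$ for all $\lambda>0$. Hence
$\chi_B\notin\Orb(\chi_A)$.

Suppose next that the measures of the atoms are not bounded away from $0$ and
$\infty$. Then there are $\nu\in\{1,-1\}$ and functions $e_n\ge0$, $n\ge1$,
supported on distinct atoms, such that
\[
\|e_n\|_{L^p}=1,\qquad\|e_n\|_{L^q}=1/\rho_n,\qquad(\rho_{n+1}/\rho_n)^\nu\ge2 .
\]
Put
\[
f=\sum_{l\ge1}l^{(\nu-1)/p}e_l,\qquad g=\sum_{l=1,2,4,8,\dots}l^{\nu/p}e_l .
\]
Both functions lie in $L^q$ if $\nu=1$, and in $L^p$ if $\nu=-1$. Let $\pi_n$ be
the restriction to the atoms with $\rho_l\le\rho_n$. For the other indices $l$ we
have $\rho_n/\rho_l\le2^{-|l-n|}$. Also $\max(l/n,n/l)\le1+|l-n|$. Therefore
\begin{gather*}
\|\pi_ng\|_{L^p}+\rho_n\|g-\pi_ng\|_{L^q}\lesssim n^{\nu/p}\lesssim\|\pi_nf\|_{L^p},\\
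\rho_n\|f-\pi_nf\|_{L^q}\lesssim n^{(\nu-1)/p}.
\end{gather*}
Summing a geometric series gives $\|\pi_nh\|_{L^p}\lesssim\rho_n\|h\|_{L^q}$ for
all $h$. Hence $\|\pi_nf\|_{L^p}\lesssim\K(\rho_n,f)$, and so
\[
\K(\rho_n,g)\lesssim n^{\nu/p}\lesssim\K(\rho_n,f).
\]
By monotonicity, $\K(t,g)\lesssim\K(t,f)$ for $t$ between consecutive points
$\rho_n$. On the remaining interval this inequality holds because $g\in L^q$ (for
$\nu=1$) or $g\in L^p$ (for $\nu=-1$).

Assume that $Tf=g$. The coefficient of $e_n$ in $Th$ is a linear functional of
$h$. Its norm is at most $\|T\|$ on $L^p$ and at most $\rho_n\|T\|$ on $L^q$. For
$n=2^k$ we get
\[
n^{\nu/p}\le\|T\|\Big(\sum_{\rho_l\le\rho_n}l^{(\nu-1)/p}
+\rho_n\|f-\pi_nf\|_{L^q}\Big)\lesssim n^{\nu/p}\,n^{1-1/p}.
\]
This is false for large $k$.
\end{proof}

\section{About the $\K$-functionals of finite families}

In view of \cite{ACN}, one might expect the orbits to be described by the
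$\K$-functional of a larger family that includes the Banach envelopes. We show
that this is not so. For other ways in which finite families differ from couples,
see \cite{CJ}.

In this section $q<\infty$ and $\mu$ is purely atomic. For
$\gamma=(\alpha,\beta)\in\Pi$, let $Z_\gamma$ be the weighted
$\ell^{\alpha+\beta}$-space defined by
$\|h\|_{Z_\gamma}^{\alpha+\beta}=N_{x^\alpha y^\beta}(h)$. Every $T\in\LX$
satisfies $\|Th\|_{Z_\gamma}\lesssim\|T\|\,\|h\|_{Z_\gamma}$, by
Theorem~\ref{main}. For a finite set $\Gamma\subset\Pi$ and
$t\in(0,\infty)^\Gamma$, put
\[
\K_\Gamma(t,h)=\inf\Big\{\sum_{\gamma\in\Gamma}t_\gamma\|h_\gamma\|_{Z_\gamma}:\
h=\sum_{\gamma\in\Gamma}h_\gamma\Big\}.
\]
We call $\vec X$ \emph{rich} if there is $R>1$ with the following property. For
every $n$ there is $\rho>0$ such that each interval $[\rho R^l,\rho R^{l+1})$,
$1\le l\le n$, contains the ratio $\|\chi_A\|_1/\|\chi_A\|_0$ for at least $n$
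atoms $A$.

\begin{theorem}\label{nofinite}
Let $\vec X$ be rich, and let $\Gamma\subset\Pi$ be a finite set containing the
vertices of $\Pi$. Then there are finitely supported $f,g$ with
$\K_\Gamma(\cdot,g)\le\K_\Gamma(\cdot,f)$ for which $\|g\|_{\Orb(f)}$ is
arbitrarily large.
\end{theorem}

\begin{proof}
Say that $h$ has \emph{data} $(x,y)$ at an atom $A$ if $x=\|h\chi_A\|_0$ and
$y=\|h\chi_A\|_1$. By richness, any finite list of data can be realized after
multiplying $w_1$ by a constant and by a function with values in $[1,R]$. The
constant does not affect the assertion, and the function introduces only bounded
factors. So we may prescribe the data freely.

Let $k(t,h)$ be the sum over the atoms of
$\min_{\gamma\in\Gamma}t_\gamma x^\alpha y^\beta$. We claim that
$k(\cdot,g)\lesssim k(\cdot,f)$ implies
$\K_\Gamma(\cdot,g)\lesssim\K_\Gamma(\cdot,f)$. Indeed, let $f=\sum f_\gamma$, and
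take $t_\gamma=(\|f_\gamma\|_{Z_\gamma}+\delta)^{-\alpha-\beta}$ with $\delta>0$.
At each atom some $|f_\gamma|$ is at least $|f|/|\Gamma|$. Hence
$k(t,f)\lesssim1$, and so $k(t,g)\lesssim1$. Splitting $g$ according to the
minimizing $\gamma$, we get
$\|g_\gamma\|_{Z_\gamma}\lesssim\|f_\gamma\|_{Z_\gamma}+\delta$. This proves the
claim.

Put $\gamma_0=(p,0)$. Choose $b\in(0,1/q)$ so that
$r_\gamma:=1-\alpha/p-b\beta$ is nonzero for all
$\gamma\in\Gamma\setminus\{\gamma_0\}$, and let $c$ be the least of these
$|r_\gamma|$. Write $v_\gamma(n)=2^{nr_\gamma}$. Then $v_{\gamma_0}=1$, the
sequence $v_{(1,0)}$ decreases, and $v_{(0,q)}$ increases. Let $L$ be a large
integer. Let $D$ be the integer part of $2^{c'L}$, where $c'>0$ is independent of
$L$ and so small that
\begin{equation}\label{D}
D^{1-\alpha/p-2\beta/q}\ge2^{-cL}\qquad\text{for all }\gamma\in\Gamma.
\end{equation}

The function $g$ consists of $L^2$ groups of atoms. The $n$th group has $2^n$
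atoms with data $(2^{-n/p},2^{-bn})$, so the sum of $x^\alpha y^\beta$ over it is
$v_\gamma(n)$.

The function $f$ has $L$ special atoms with data $(1,Y)$. Here $Y$ is so large
that $Y^\beta\ge v_\gamma(n)$ for all $\gamma\in\Gamma$ and $n\le L^2$; for
$\beta=0$ this holds automatically. In addition, for each $n=L,2L,\dots,L^2$, the
function $f$ has a group of $LD2^n$ atoms with data
$(D^{-1/p}2^{-n/p},\,D^{-2/q}2^{-bn})$. The sum of $x^\alpha y^\beta$ over this
group is
\begin{equation}\label{group}
L\,D^{1-\alpha/p-2\beta/q}\,v_\gamma(n).
\end{equation}

Fix $t$. For $1\le n\le L^2$ let $u_n=\min_\gamma t_\gamma v_\gamma(n)$, and put
$u=\max_nu_n$. The set $S=\{n:u_n=t_{\gamma_0}\}$ is an interval of integers, and
$u=t_{\gamma_0}$ if $S\ne\emptyset$. The terms $u_n$ whose minimum is attained at
a given $\gamma\ne\gamma_0$ belong to a geometric progression. Hence
\[
k(t,g)=\sum_nu_n\le(|S|+C)u,
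\]
with $C$ independent of $L$ and $t$.

The special atoms contribute at least $Lu$ to $k(t,f)$. If $n$ is a multiple of
$L$ and $n\pm L\in S$, then $t_\gamma v_\gamma(n)\ge2^{cL}u$ for
$\gamma\ne\gamma_0$. By \eqref{D} and \eqref{group}, the corresponding group of
$f$ contributes $Lu$. There are at least $|S|/L-3$ such $n$. Thus
$k(t,f)\ge\max(L,|S|-3L)\,u$, and so $k(t,g)\le(4+C)\,k(t,f)$.

Finally, consider the admissible function
\[
\Phi(x,y)=\max_{1\le l\le L^2}\ \min\Big(x^p,\ \frac{x}{v_{(1,0)}(l)},\
\frac{y^q}{v_{(0,q)}(l)}\Big).
\]
Each group of $g$ contributes at least $1$, so $N_\Phi(g)\ge L^2$. For any $n$ and
$l$, one of the ratios $v_{(1,0)}(n)/v_{(1,0)}(l)$ and
$v_{(0,q)}(n)/v_{(0,q)}(l)$ is at most $1$. Hence, by \eqref{group},
\[
N_\Phi(f)\le L+L^2\max(D^{1-1/p},D^{-1})\le2L
\]
for large $L$. By \eqref{scale} and Theorem~\ref{main},
$\|g\|_{\Orb(f)}\to\infty$ as $L\to\infty$. It remains to divide $g$ by a fixed
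constant.
\end{proof}

\section{Couples of Lions--Peetre, Besov and Bergman spaces}

As before, $0<p<1$ and $p\le q\le\infty$. To each of the following couples
$\vec Y$ we attach a couple $\vec X=(\ell^p(w_0),\ell^q(w_1))$ and a map
$h\mapsto h^\sharp$ from $Y_0+Y_1$ to $X_0+X_1$.

\smallskip
(A) $\vec Y=(\vec A_{\theta_0,p},\vec A_{\theta_1,q})$, where $\vec A$ is any
Banach couple and $0<\theta_0,\theta_1<1$. Here
$h^\sharp(n)=\K(2^n,h;\vec A)$ and $w_i(n)=2^{-n\theta_i}$ for $n\in\mathbb Z$.

\smallskip
(B) $\vec Y=(B^{s_0}_{p,p}(\mathbb R^n),B^{s_1}_{q,q}(\mathbb R^n))$, where
$s_0,s_1\in\mathbb R$. Here $h^\sharp$ is the family of coefficients of $h$ with
respect to sufficiently smooth Daubechies wavelets, normalized in $L^\infty$. At
level $j\ge0$ the weights are $w_0=2^{j(s_0-n/p)}$ and $w_1=2^{j(s_1-n/q)}$.

\smallskip
(C) $\vec Y=(A^p,A^q)$, the Bergman spaces of the unit disc, with $p<q<\infty$.
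For each $j\ge0$, divide the annulus $1-2^{-j}\le|z|<1-2^{-j-1}$ into $2^j$ equal
sectors $Q$. Here $h^\sharp(Q)=\sup_Q|h|$, $w_0(Q)=|Q|^{1/p}$ and
$w_1(Q)=|Q|^{1/q}$, where $|Q|$ is the area of $Q$.

\begin{theorem}\label{appl}
In each of the cases {\rm(A)}, {\rm(B)}, {\rm(C)}, the quantity
$\|g\|_{\Orb(f)}$, computed in $\vec Y$, is equivalent to
$[g^\sharp]_{f^\sharp}$, with constants independent of $f$ and $g$. Consequently,
an intermediate quasi-Banach space $E$ belongs to $Int(\vec Y)$ if and only if
there is $C$ such that the conditions
\[
f\in E,\quad g\in Y_0+Y_1,\quad
N_\Phi(g^\sharp)\le N_\Phi(f^\sharp)\ \text{ for all admissible }\Phi
\]
imply $g\in E$ and $\|g\|_E\le C\|f\|_E$.
\end{theorem}

\begin{proof}
For each $h\ne0$ we find operators $R_h:\vec Y\to\vec X$ and
$S_h:\vec X\to\vec Y$, bounded uniformly in $h$, with $R_hh=h^\sharp$ and
$S_hh^\sharp=h$. The maps $T\mapsto R_gTS_f$ and $T\mapsto S_gTR_f$ then reduce the
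first assertion to Theorem~\ref{main}. The second follows as in
Corollary~\ref{spaces}.

(A) We follow \cite{Cw}. By the Hahn--Banach theorem there are linear functionals
$\Lambda_n$ with $|\Lambda_na|\le\K(2^n,a;\vec A)$ for all $a$, and
$\Lambda_nh=h^\sharp(n)$. Put $R_ha=(\Lambda_na)_n$. The fundamental lemma
\cite[Lemma~3.3.2]{BL} gives a representation $h=\sum_nu_n$ with
\[
\max(\|u_n\|_{A_0},2^n\|u_n\|_{A_1})\le4h^\sharp(n).
\]
Put $S_h\xi=\sum_n\xi_nu_n/h^\sharp(n)$. This operator is bounded by the
equivalence of the $J$- and $\K$-methods, which holds for all positive second
indices \cite[Section~3.11]{BL}.

(B) The coefficient map is an isomorphism of $Y_i$ onto $X_i$ for $i=0,1$; see
\cite[Theorem~1.64]{Tr}.

(C) By subharmonicity, $\sum_Q|Q|\sup_Q|a|^r\lesssim\|a\|_{A^r}^r$ for every
$r>0$. Choose $z_Q\in\overline Q$ and $|\epsilon_Q|=1$ with
$\epsilon_Qh(z_Q)=h^\sharp(Q)$, and put $R_ha=(\epsilon_Qa(z_Q))_Q$. Fix $b>2/p$,
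let $dA$ be the normalized area measure, and put
\[
S_h\xi(z)=(b-1)\sum_Q\frac{\xi_Q}{h^\sharp(Q)}
\int_Q\frac{(1-|\zeta|^2)^{b-2}}{(1-z\bar\zeta)^b}\,h(\zeta)\,dA(\zeta).
\]
The reproducing formula gives $S_hh^\sharp=h$. For $\zeta_Q\in Q$, the term with
index $Q$ is bounded by $C|\xi_Q|\,|Q|^{b/2}|1-z\bar\zeta_Q|^{-b}$. If
$p\le r\le1$, the $r$th power of its $A^r$ quasi-norm is therefore at most
$C|\xi_Q|^r|Q|$. Here we used the estimate
\[
\int|1-z\bar\zeta|^{-br}\,dA(z)\lesssim(1-|\zeta|)^{2-br},\qquad br>2.
\]
So $S_h$ is bounded from $\ell^r(|Q|^{1/r})$ to $A^r$ for these $r$. For
$1<r<\infty$ the same is true, because the kernel
$(1-|\zeta|^2)^{b-2}|1-z\bar\zeta|^{-b}$ defines a bounded operator on $L^r(dA)$.
Both kernel estimates can be found in \cite[Chapter~1]{HKZ}.
\end{proof}

For $q<\infty$, the couple $\vec X$ is rich in case (C), and also in case (B) when
$s_0-n/p\ne s_1-n/q$. Thus Theorem~\ref{nofinite} applies in these cases.

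\section{$(H^p,H^q)$ is not a Calder\'on--Mityagin couple if $0<p<1$}

Let $H^p$ denote the Hardy space of the unit disc. The last result is independent
of Theorem~\ref{main}, although the Banach envelope is again responsible.

\begin{theorem}
If $0<p<1$ and $p<q\le\infty$, then $(H^p,H^q)$ is not a Calder\'on--Mityagin
couple.
\end{theorem}

\begin{proof}
Choose $a$ with $\max(1/q,\,1/p-1)<a<1/p$, and put
\[
g(z)=(1-z)^{-a},\qquad S(z)=\exp\Big(-\frac{1+z}{1-z}\Big),\qquad f=gS.
\]
For $0<\eta\le1$ let $g_\eta(z)=(1+\eta-z)^{-a}$. Then
\begin{equation}\label{geta}
|g(z)-g_\eta(z)|\lesssim|1-z|^{-a}\min(1,\eta/|1-z|).
\end{equation}
It follows that $\|g-g_\eta\|_{H^p}\lesssim\eta^{1/p-a}$. Also
$\|g_\eta\|_{H^q}\lesssim\eta^{1/q-a}$. On the circle $|f|=|g|$, so the
$L^p$ quasi-norm of $f$ on the arc of length $\eta$ centred at $1$ is comparable
to $\eta^{1/p-a}$. With H\"older's inequality on this arc, we get
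\[
\K(\eta^{1/p-1/q},g)\lesssim\eta^{1/p-a}\lesssim\K(\eta^{1/p-1/q},f).
\]
Since $g\in H^p$, it follows that $\K(t,g)\lesssim\K(t,f)$ for all $t>0$.

Put $\|h\|_B=\int|h(z)|(1-|z|)^{1/p-2}\,dA(z)$. By a theorem of Duren, Romberg and
Shields \cite{DRS}, every bounded linear functional $\Lambda$ on $H^p$ satisfies
$|\Lambda h|\lesssim\|\Lambda\|\,\|h\|_B$.

On the region $x/2<|1-z|\le x$ we have $|S(z)|\le\exp(-(1-|z|)/x^2)$. So the
integral of $|S(z)|(1-|z|)^{1/p-2}$ over this region is at most $Cx^{2/p-1}$.
Choose $\gamma$ with $1/p-a<\gamma<\min(1,\,2/p-1-a)$. Using \eqref{geta} and
summing over $x=2,1,\frac12,\dots$, we obtain
\[
\|(g-g_\eta)S\|_B\lesssim\sum_xx^{2/p-1-a}(\eta/x)^\gamma\lesssim\eta^\gamma .
\]

Assume that $Tf=g$, where $T$ is bounded on $H^p$ and $H^q$. For $0<\delta<1$, the
functional $h\mapsto(Th)(1-\delta)$ has norm at most $C\delta^{-1/p}$ on $H^p$ and
at most $C\delta^{-1/q}$ on $H^q$. Applying it to $f=(g-g_\eta)S+g_\eta S$, we get
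\[
\delta^{-a}\lesssim\delta^{-1/p}\eta^\gamma+\delta^{-1/q}\eta^{1/q-a}.
\]
Take $\eta=\delta^\vartheta$ with $(1/p-a)/\gamma<\vartheta<1$. Then both terms on
the right are $o(\delta^{-a})$ as $\delta\to0$, a contradiction.
\end{proof}

\end{document}
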